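# Sharp Gevrey normal forms and escape times for Lagrangian tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitev and Popov constructed a Birkhoff normal form of Gevrey order $\mu=\rho(\tau+1)+1$ near a $\tau$-Diophantine torus of a Gevrey-$\rho$ Hamiltonian, and asked whether $\mu$ is optimal. We replace the Diophantine hypothesis by a necessary and sufficient arithmetic condition, and we bound the remainder and the normal form with sharp constants. For Diophantine frequencies we compute the exact Gevrey type of the generic normal form, and we answer their question affirmatively. An explicit example shows that the resulting stability time is sharp for every admissible frequency, already for analytic systems with two degrees of freedom.

## 1. Introduction

### 1.1 Setting

Fix $n\ge2$ and $\rho\ge1$, and let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$. Vector norms are Euclidean or Hermitian, $x\cdot y$ is bilinear, and $\langle f\rangle$ is the mean over $\mathbb T^n$. A function is $G^{\rho,\mu}$ if
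$$|\partial_\theta^\beta\partial_I^\alpha f|\le C^{|\alpha|+|\beta|+1}\beta!^\rho\alpha!^\mu .$$
We put $G^\rho=G^{\rho,\rho}$, so that $G^1$ means analytic. We write $\omega\in DC(\tau)$ if $\inf_{k\in\mathbb Z^n\setminus0}|k|^\tau|k\cdot\omega|>0$. This forces $\tau\ge n-1$. Throughout,
$$a=\rho(\tau+1),\qquad \mu=a+1,\qquad w(k)=|k|^{1/\rho}.$$

Near a $G^\rho$ Lagrangian Kronecker torus with nonresonant frequency $\omega$, a $G^\rho$ Hamiltonian takes the form
$$H(\theta,I)=\omega\cdot I+O(|I|^2)\tag{1}$$
in suitable $G^\rho$ symplectic coordinates [MP, §3]. This reduction uses no Diophantine condition, so we work with (1).

A subscript $m$ denotes the homogeneous part of degree $m$ in $I$. The *Birkhoff normal form* (BNF) is the formal series $N=\omega\cdot I+\sum_{m\ge2}N_m$ determined by
$$H(\theta,I+\partial_\theta g)=N(I),\qquad g=\sum_{m\ge2}g_m(\theta,I).\tag{2}$$
Put $|N_m|=\sup\{|N_m(\xi)|:\xi\in\mathbb C^n,\ |\xi|\le1\}$. The BNF is *Gevrey of order $\mu$* if $|N_m|\le C^mm!^{\mu-1}$.

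### 1.2 Previous results

**Normal forms.** For $\omega\in DC(\tau)$ with $\tau>n-1$, Mitev and Popov [MP] found a symplectic $\chi\in G^{\rho,\mu}$ with $H\circ\chi=N(I)+R$, where $N\in G^\mu$ and $R$ is flat at $I=0$. Hence $|R|\le C\exp(-c|I|^{-1/a})$.

For arbitrary nonresonant $\omega$, Bounemoura [B] obtained on each domain $|I|\le r$ a normal form, depending on $r$, with remainder $\exp(-c\,\Delta^*(c/r)^{1/\rho})$. Here
$$\Delta^*(x)=\sup\Big\{Q:\ Q\max_{0<|k|\le Q}|k\cdot\omega|^{-1}\le x\Big\}.$$

**Divergence.** Pérez-Marco [PM] proved that, for a given frequency, the BNF either always converges or generically diverges. Gong [G] and Fayad [F] gave divergent examples, and Krikorian [Kr] proved generic divergence, including at Diophantine tori. To my knowledge the generic rate of divergence has not been determined.

**Instability.** For $n\ge3$ and special Diophantine frequencies, Farré and Fayad [FF] showed that the exponent $1/a$ in the stability time cannot be improved in the analytic class. See [Fa] for the Gevrey class. Trujillo [T] constructed unstable tori for $n=2$ in non-analytic Gevrey classes.

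Under additional convexity or steepness hypotheses, stability times are doubly exponential [MG, BFN]. We make no such hypothesis.

### 1.3 The normal form theorem

For $s\in\mathbb R$ let $\|f\|_s=\sum_k|\hat f(k)|e^{sw(k)}$, and let $W_s$ be the corresponding space. For a polynomial $P=\sum P_\alpha(\theta)I^\alpha$ put $\|P\|_s=\sum\|P_\alpha\|_s$.

We say that $H$ has *width* $\sigma>0$ if, for some $L$,
$$\|H_m\|_\sigma\le(Lm^{\rho-1})^m\qquad(m\ge2).\tag{3}$$
By the usual decay of Fourier coefficients, every $G^\rho$ Hamiltonian has some positive width.

Define the symmetric matrix $A$ by $\langle H_2\rangle=\frac12AI\cdot I$. For $k\ne0$ set
$$\lambda_\varepsilon(k)=\frac{|Ak|+\varepsilon|k|}{|k\cdot\omega|},\qquad K_\varepsilon(r)=\min\{|k|:\ r\lambda_\varepsilon(k)\ge1\}.$$
Up to the margin $\varepsilon$, $K_\varepsilon(r)$ is the order of the first resonance $k\cdot(\omega+AI)=0$ that meets the ball $|I|\le r$. Clearly
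$$K_\varepsilon(r)\ge\mathcal K\big((\|A\|+\varepsilon)r\big),\qquad \mathcal K(s):=\min\{|k|:\ k\neq0,\ |k\cdot\omega|\le s|k|\}.\tag{4}$$

Our arithmetic hypothesis is the Gevrey form of Rüssmann's condition for the linear cohomological equation:
$$\inf_{k\ne0}e^{\delta w(k)}|k\cdot\omega|>0\quad\text{for every }\delta>0.\tag{R}$$
It holds for all Diophantine vectors and for many Liouville vectors.

**Theorem A.** *Let $\omega$ satisfy (R), let $H$ be a real $G^\rho$ Hamiltonian (1) of width $\sigma$, and let $0<\varepsilon<\sigma$. Near the torus there is a smooth symplectic map*
$$\chi(\varphi,I)=(\varphi+O(|I|),\,I+O(|I|^2))$$
*such that $H\circ\chi=N(I)+R(\varphi,I)$, where $R$ is flat at $I=0$ and the Taylor series of $N$ is the BNF. Moreover:*

1. *For every multi-index $\gamma$ and $I\neq0$,*
$$|\partial^\gamma R(\varphi,I)|\le C_\gamma\exp\big(-(\sigma-\varepsilon)K_\varepsilon(|I|)^{1/\rho}\big).$$
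2. *For all $m\ge2$,*
$$|N_m|\le C\sup_{k\ne0}\lambda_\varepsilon(k)^me^{-(2\sigma-\varepsilon)w(k)}.$$
3. *If $\omega\in DC(\tau)$, then $\chi,R\in G^{\rho,\mu}$ and $N\in G^\mu$.*

*Conversely, if a nonresonant $\omega$ violates (R), then some $G^\rho$ Hamiltonian (1) admits no such $\chi$, even if one only asks for $R=O(|I|^3)$.*

**Corollary.** *Under these hypotheses, for small $r$, every orbit with $|I(0)|\le r$ satisfies*
$$|I(t)-I(0)|\le Cr^2\quad\text{for}\quad|t|\le\exp\big((\sigma-\varepsilon)K_\varepsilon(r)^{1/\rho}\big).$$

Part 3 recovers the theorem of [MP]. Part 1 improves the remainders of both [MP] and [B], and by more than constants. Indeed, $\mathcal K(s)\ge\Delta^*(1/s)$ always, and the gap can be a power of $s$.

For example, let $\omega=(1,x)$, where the convergents of $x$ satisfy $q_{j+1}\asymp q_j^\tau$ with $\tau>1$. Take $s=q_j^{-\tau-1-\delta}$ with $0<\delta<\tau-1$. Then $\Delta^*(1/s)\asymp q_j^{1+\delta}$. On the other hand $\mathcal K(s)\ge cq_j^\tau$, because $|x-p/q|\ge(2q_jq_{j+1})^{-1}$ whenever $0<q\le q_{j+1}/2$.

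### 1.4 Sharpness of the normal form

Fix $\omega$, $\sigma$ and a real symmetric $A$, and put
$$h(I)=\omega\cdot I+\tfrac12AI\cdot I.$$
Let $X$ be a real Banach space of $G^\rho$ functions $f=O(|I|^2)$ with $\langle f_2\rangle=0$, satisfying two conditions.

- **(X1)** For each $s<\sigma$ there is $L$ such that $\|f_m\|_s\le\|f\|_X(Lm^{\rho-1})^m$ for all $f$ and $m$.
- **(X2)** The functions $|k|^{-2}(k\cdot I)^2\cos(k\cdot\theta)$, $k\ne0$, lie in $X$ and have norm at most $Ce^{\sigma w(k)}$.

The standard spaces, restricted to such $f$, qualify. For $\rho=1$ one may take the real bounded holomorphic functions on $\{|\operatorname{Im}\theta|<\sigma,\ |I|<1\}$. For any $\rho$ one may take the Gevrey space on $\{|I|<1\}$ with norm
$$\sup_{p,q}\frac{\|D_\theta^pD_I^qf\|_\infty}{L_1^pL_2^q\,p!^\rho q!^\rho},\qquad\text{for which }\sigma=\rho L_1^{-1/\rho}.$$
Here derivatives carry their norms as multilinear forms. To check (X1) and (X2), differentiate in the direction of $k$ and use $ce^x/\sqrt{1+x}\le\sup_px^p/p!\le e^x$.

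**Theorem B.** *Let $\omega$ satisfy (R).*

1. *If $\omega\in DC(\tau)$, then every $H\in h+X$ satisfies*
$$\limsup_{m\to\infty}\Big(\frac{|N_m|}{m!^a}\Big)^{1/m}\le\Big(\frac a{2\sigma}\Big)^a\ell,\qquad \ell:=\limsup_{|k|\to\infty}\frac{|Ak|}{|k|^{\tau+1}|k\cdot\omega|},\tag{5}$$
*and equality holds for a residual set of $H$.*
2. *Let $B_m>0$. If $\sup_m(|N_m|/B_m)^{1/m}<\infty$ for a non-meagre set of $H\in h+X$, then for some $C$*
$$\sup_{k\neq0}\lambda_0(k)^{m-2}e^{-2\sigma w(k)}\le C^mB_m\qquad(m\ge3).$$
3. *Let $\det A\ne0$ and $\tau\ge-1$. If $\omega\in DC(\tau)$, the BNF is Gevrey of order $\rho(\tau+1)+1$ for every $H\in h+X$. Otherwise this holds only for a meagre set of $H$.*

Part 3 answers the question in [MP, §2] for each individual frequency. Allowing more general maps $\chi$ does not help. A normalizing map that preserves the torus conjugates two minimal linear flows on it, so it is affine there, and $N$ changes only by a linear substitution.

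As an example of part 1, take $\rho=1$, $\omega=(1,\frac{1+\sqrt5}2)$ and $A=\mathrm{Id}$. Then generically
$$\limsup_{m\to\infty}\big(|N_m|/m!^2\big)^{1/m}=\frac{\sqrt5}{|\omega|\sigma^2}.$$

### 1.5 Sharpness of the stability time

Let $V(\theta)=\sum_{k\ne0}|k|^{-n-1}e^{-\sigma w(k)}e^{ik\cdot\theta}$. For $0\ne v\perp\omega$ define
$$H_v=\frac{2\,\omega\cdot I}{1+v\cdot I+\sqrt{(1+v\cdot I)^2-4V(\theta)\,\omega\cdot I}}.$$
Fix a small $r_*>0$. Let $T(r)$ be the infimum of the times that orbits of $H_v$ starting in $|I|\le r$ need to reach $|I|=r_*$.

**Theorem C.** *Let $\omega$ satisfy (R). Then $H_v$ is a $G^\rho$ Hamiltonian (1) of width $\sigma$, with $\|A\|=|v||\omega|$ and with BNF $\omega\cdot I/(1+v\cdot I)$.*

1. *If $n=2$, then for each small $\varepsilon>0$ and all sufficiently small $r$,*
$$(\sigma-\varepsilon)\,\mathcal K\big((\|A\|+\varepsilon)r\big)^{1/\rho}\le\log T(r)\le(\sigma+\varepsilon)\,\mathcal K\big((\|A\|-\varepsilon)r\big)^{1/\rho}.$$
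2. *For any $n$ the lower bound holds. Every sequence $s_j\downarrow0$ has a subsequence along which, for a suitable direction of $v$ and some $r_j=(1+o(1))s_j/\|A\|$,*
$$\log T(r_j)\le(\sigma+o(1))\,\mathcal K(s_j)^{1/\rho}.$$

For $\rho=1$ and $n=2$ this gives a Lyapunov unstable analytic torus with any prescribed Diophantine frequency, a convergent BNF and $\det A\neq0$.

**Sources of the methods.** Generating functions and Wiener norms are used in [MP]. Here we solve a truncated form of (2) by a single contraction, with no loss of width, and compare different truncations in norms of *negative* width. Theorem B uses the potential-theoretic approach of [PM] and, like [G] and [F], the part of the BNF that is quadratic in the perturbation. Theorem C combines the idea of steering a frequency through resonances by a conserved quantity [FF] with integrable Hamiltonians whose level sets are flat, as in [T].

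## 2. Preliminaries

Subadditivity of $w$ gives $|w(k+l)-w(l)|\le w(k)$. Hence
$$\|fg\|_s\le\|f\|_{s'}\|g\|_s\qquad\text{whenever }|s|\le s'.\tag{6}$$
Negative $s$ is allowed here. Maximizing over $k$ gives
$$\|\partial_\theta f\|_{s-\delta}\le C\delta^{-\rho}\|f\|_s,\qquad \sup|\partial^\beta f|\le C_s^{|\beta|}\beta!^\rho\|f\|_s\quad(s>0).\tag{7}$$
By (R), the operator $(\omega\cdot\partial_\theta)^{-1}$ is bounded from the zero-mean functions in $W_s$ to $W_{s-\delta}$, for every $\delta>0$.

In §§2–3, $H$ may be any formal series (1) satisfying (3), with complex coefficients but with real $\omega$ and $A$. We fix $0<\varepsilon<\sigma/2$ and put $\sigma_1=\sigma-\varepsilon$. We shall prove Theorem A with $2\varepsilon$ in place of $\varepsilon$. **Constants and smallness thresholds in §§2–3 depend only on $\rho,\omega,A,\sigma,L,\varepsilon$.**

In degree $m$, equation (2) reads
$$\omega\cdot\partial_\theta g_m+Z_m=N_m.\tag{8}$$
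Here $Z_m$ is a finite sum of products of a coefficient of some $H_l$, $l\ge2$, a monomial in $I$, and derivatives of $g_{m_1},\dots,g_{m_p}$, with
$$(l-1)+\sum_i(m_i-1)=m-1.$$
So (2) has a unique solution with smooth coefficients and $\langle g\rangle=0$. Its coefficients lie in $W_s$ for all $s<\sigma$.

The formal symplectic maps $(\varphi+O(|I|),I+O(|I|^2))$ form a group. They are exactly the maps
$$\chi_g:(\theta+\partial_Ig,\,I)\mapsto(\theta,\,I+\partial_\theta g),\qquad g=O(|I|^2).$$
Thus $N$ is the only angle-independent series in the orbit of $H$, and it is invariant under this group.

**Lemma 1.** *There is a map $\Phi$ in this group such that $H\circ\Phi=h+F$, where*
$$F=\sum_{m\ge3}F_m,\qquad\|F_m\|_{\sigma_1}\le(L'm^{\rho-1})^m.$$
*If $H$ is a real $G^\rho$ function, then $\Phi$ and $F$ are real and $G^\rho$ near the torus.*

*Proof.* Solve $\omega\cdot\partial_\theta\Gamma=H_2-\langle H_2\rangle$ with $\langle\Gamma\rangle=0$. The coefficients of $\Gamma$ and $\partial_\theta\Gamma$ are bounded in $W_{\sigma-\varepsilon/2}$. Let $\Phi$ be the time-one map of $\Gamma$, and let
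$$\mathcal Df=\partial_\theta f\cdot\partial_I\Gamma-\partial_If\cdot\partial_\theta\Gamma .$$
The operator $\mathcal D$ raises the degree by one. With $H_1=\omega\cdot I$,
$$(H\circ\Phi)_m=\sum_{j=0}^{m-1}\frac{\mathcal D^jH_{m-j}}{j!}.$$
For $m=2$ this equals $\langle H_2\rangle$.

Put $\delta=\varepsilon/(2m)$. If $\deg P\le m$ and $\sigma_1+\delta\le s\le\sigma-\varepsilon/2$, then (6) and (7) give $\|\mathcal DP\|_{s-\delta}\le Cm^\rho\|P\|_s$. Therefore
$$\|F_m\|_{\sigma_1}\le C^m\sum_{j<m}\frac{m^{\rho j}\,m^{(\rho-1)(m-j)}}{j!}\le(eC)^mm^{(\rho-1)m}.$$
Finally, flows of $G^\rho$ vector fields are $G^\rho$ [Ko], and $G^\rho$ is closed under composition. ∎

Put
$$\nu(r)=K_\varepsilon(r)^{1/\rho},\qquad M_m(s)=\sup_{k\neq0}\lambda_\varepsilon(k)^me^{-sw(k)}.$$
The function $\nu$ is nonincreasing, and $M_m(s)<\infty$ for $s>0$ by (R). We have
$$r^{-m}e^{-s\nu(r)}\le M_m(s),\tag{9}$$
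$$\nu(r)\le Cr^{-1/\rho}\qquad(r\le1).\tag{10}$$
For (9), take the vector $k$ that attains $K_\varepsilon(r)$. For (10), Dirichlet's theorem gives, for each $Q\ge1$, a vector $k\ne0$ with $|k|\le CQ$ and $|k\cdot\omega|\le C/Q$. Then $\lambda_\varepsilon(k)\ge\varepsilon Q/C$, and we take $Q=C/(\varepsilon r)$.

## 3. The Hamilton–Jacobi equation at scale $r$

Let $p(r)=\lceil r^{-1/\rho}\rceil$ and $F^r=\sum_{3\le m\le p(r)}F_m$. For small $r$,
$$2rL'm^{\rho-1}\le Cr^{1/\rho}\le\tfrac12\qquad(m\le p(r/2)).\tag{11}$$
For any fixed $C$ and small $r$, we also have
$$(Cr^{1/\rho})^{p(r)}\le r^3e^{-2\sigma_1\nu(r)}.\tag{12}$$
Indeed, the left side is at most $\exp(-cr^{-1/\rho}\log(1/r))$, and (10) applies.

Let $\Pi_r$ be the projection on the Fourier modes $|k|\ge K_\varepsilon(r)$.

**Proposition 2.** *For $0<r\le r_0$ there are functions $g^r(\theta,I)$, $q^r(\theta,I)$ and $N^r(I)$, holomorphic in the complex ball $|I|<r$ and real for real data, such that $u^r=\partial_\theta g^r$ satisfies*
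$$h(I+u^r)+F^r(\theta,I+u^r)=N^r(I)+\Pi_rq^r,\tag{13}$$
$$\langle g^r\rangle=0,\qquad\|u^r\|_{\sigma_1}\le C|I|^3/r,\qquad\|q^r\|_{\sigma_1}\le Cr^3,\qquad N^r=h+\langle q^r\rangle.$$
*If $r/2\le r'\le r$, $|I|<r'$ and $|s|\le\sigma_1$, then*
$$\|g^{r'}-g^r\|_s\le\|u^{r'}-u^r\|_s\le Cr^2e^{-(\sigma_1-s)\nu(r)},\tag{14}$$
$$|N^{r'}-N^r|\le Cr^3e^{-2\sigma_1\nu(r)}.\tag{15}$$

*Proof.* **Small divisors.** If $0<|k|<K_\varepsilon(r)$ and $|I|<r$, then
$$|k\cdot(\omega+AI)|\ge|k\cdot\omega|-r|Ak|>\varepsilon r|k|.$$
So the operator
$$U_rf=\sum_{0<|k|<K_\varepsilon(r)}\frac{\hat f(k)}{ik\cdot(\omega+AI)}e^{ik\cdot\theta}$$
is holomorphic in $I$ and satisfies, for every real $s$,
$$\|\partial_\theta U_rf\|_s\le(\varepsilon r)^{-1}\|f\|_s.\tag{16}$$

**The nonlinearity.** On the ball $\mathcal B_r=\{u\in W_{\sigma_1}^n:\|u\|_{\sigma_1}\le r^{3/2}\}$ define
$$Q_r(u)=\tfrac12Au\cdot u+F^r(\cdot,I+u).$$
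Here $\|I+u\|_{\sigma_1}\le2r$. By (11),
$$\sum_{3\le m\le p(r)}m\|F_m\|_{\sigma_1}(2r)^{m-3}\le\sum_{m\ge3}m(L'm^{\rho-1})^32^{3-m}\le C.$$
Hence $\|Q_r(u)\|_{\sigma_1}\le Cr^3$ and $\|Q_r(0)\|_{\sigma_1}\le C|I|^3$.

The difference of the values of a monomial of degree $m$ at $I+u$ and $I+u'$ is a sum of $m$ products, each containing one component of $u-u'$. Applying (6) to these products gives
$$\|Q_r(u)-Q_r(u')\|_s\le Cr^{3/2}\|u-u'\|_s\qquad(u,u'\in\mathcal B_r,\ |s|\le\sigma_1).\tag{17}$$

**The fixed point.** The map $u\mapsto-\partial_\theta U_rQ_r(u)$ sends $\mathcal B_r$ into the ball of radius $Cr^2$ and has Lipschitz constant $Cr^{1/2}$. For small $r$ it therefore has a unique fixed point $u^r$, and $\|u^r\|_{\sigma_1}\le C|I|^3/r$. As the uniform limit of the iterates of $0$, this fixed point is holomorphic in $I$ and real for real data.

Set $q^r=Q_r(u^r)$, $g^r=-U_rq^r$ and $N^r=h+\langle q^r\rangle$. The left side of (13) equals
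$$h(I)+(\omega+AI)\cdot\partial_\theta g^r+q^r.$$
The middle term cancels the modes $0<|k|<K_\varepsilon(r)$ of $q^r$. This proves (13).

**Comparison of scales.** Write $u,q$ for the objects at scale $r$ and $u',q'$ for those at scale $r'$. For small $r$, both $u$ and $u'$ lie in $\mathcal B_{r'}$. We have
$$q'-q=Q_{r'}(u')-Q_{r'}(u)+(F^{r'}-F^r)(\cdot,I+u).$$
By (17), (11) and (12),
$$\|q'-q\|_s\le Cr^{3/2}\|u'-u\|_s+r^3e^{-2\sigma_1\nu(r)}.\tag{18}$$
Since $U_{r'}-U_r=U_{r'}\Pi_r$,
$$u'-u=-\partial_\theta U_{r'}(q'-q+\Pi_rq).$$
Moreover,
$$\|\Pi_rq\|_s\le Cr^3e^{-(\sigma_1-s)\nu(r)}.\tag{19}$$
Combining (16), (18) and (19) gives
$$\|u'-u\|_s\le Cr^{1/2}\|u'-u\|_s+Cr^2e^{-(\sigma_1-s)\nu(r)}.$$
Absorbing the first term proves the second inequality in (14). The first holds because $|k|\ge1$.

Finally, $|N^{r'}-N^r|=|\langle q'-q\rangle|\le\|q'-q\|_{-\sigma_1}$. So (15) follows from (14) and (18) with $s=-\sigma_1$. ∎

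Choose $b\in(1,2]$ so close to $1$ that $b^4\lambda_\varepsilon(k)\le\lambda_{2\varepsilon}(k)$ for all $k$. Put $r_j=r_0b^{-j}$ and $\nu_j=\nu(r_j)$. Write $g^{(j)},u^{(j)},N^{(j)}$ for the objects at scale $r_j$.

**Proposition 3.** *The Taylor coefficients of $g^{(j)}$ and $N^{(j)}$ converge to those of the formal solution of (2) for $h+F$. Moreover,*
$$|N_m|\le C\sup_{k\ne0}\lambda_{2\varepsilon}(k)^me^{-(2\sigma-2\varepsilon)w(k)}.$$

*Proof.* Take $s=\sigma_1/2$. By Cauchy's inequality, (14) and (9), the degree $m$ part of $u^{(j+1)}-u^{(j)}$, evaluated at any $|\xi|\le1$, has $W_s$ norm at most $Cr_j^2b^mM_m(s)$. The same holds for $g^{(j+1)}-g^{(j)}$. Similarly, by (15),
$$|(N^{(j+1)}-N^{(j)})_m|\le Cr_j^3r_{j+1}^{-m}e^{-2\sigma_1\nu_j}\le Cr_j^3b^mM_m(2\sigma_1).\tag{20}$$
These bounds are summable in $j$, so the coefficients converge.

By (19) and (9), each Taylor coefficient of $\Pi_rq^r$ tends to $0$ in $W_s$ as $r\to0$. Once $p(r)\ge m$, the degree $m$ part of the left side of (13) is a fixed polynomial in finitely many coefficients of $u^r$. We may therefore pass to the limit in (13), degree by degree. The limit solves (2) for $h+F$. By uniqueness and invariance, the limit of $N^{(j)}$ is the BNF of $H$.

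By (9), $|N^{(0)}_m|\le Cr_0^{-m}\le C'M_m(2\sigma_1)$. Summing (20) gives $|N_m|\le Cb^mM_m(2\sigma_1)$, and the claim follows from the choice of $b$. ∎

## 4. Proof of Theorem A

Now $H$ is a real $G^\rho$ function. Part 2 is Proposition 3. It remains to glue the scales together.

### 4.1 Gluing

We use the following fact [H, Theorem 1.4.2]. Suppose a compact subset of an open set $\mathcal O\subset\mathbb R^n$ is at distance $d$ from the complement of $\mathcal O$. Let $d_i>0$ be decreasing with $\sum d_i<d$. Then there is $\phi\in C_c^\infty(\mathcal O)$, equal to $1$ on the compact set, with $0\le\phi\le1$ and
$$|\partial^\alpha\phi|\le C_n^{|\alpha|}/(d_1\cdots d_{|\alpha|}).$$

Apply this with $d_i=c\,r_j\nu_j/(\nu_j^2+i^2)$, where $c$ is small. The sum of these numbers is at most $c\pi r_j/2$. We obtain $\phi_j$, equal to $1$ on $|I|\le r_{j+3}$ and supported in $|I|<r_{j+2}$, such that
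$$|\partial^\alpha\phi_j|\le(C\Lambda_{j,m})^{|\alpha|}\quad(|\alpha|\le m),\qquad\Lambda_{j,m}:=r_j^{-1}\big(\nu_j+m^2/\nu_j\big).$$
For real $|I|<r_2$ define
$$g=g^{(0)}+\sum_{j\ge0}\phi_j\,(g^{(j+1)}-g^{(j)}),\qquad N=N^{(0)}+\sum_{j\ge0}\phi_j\,(N^{(j+1)}-N^{(j)}).$$

The $j$-th differences are holomorphic on $|I|<r_{j+1}$, and $m/r_j\le\Lambda_{j,m}$. For $|\alpha|=m$ and $s=\sigma_1/2$, Cauchy's inequality, Leibniz's rule and (14) give
$$\big\|\partial_I^\alpha\big(\phi_j(g^{(j+1)}-g^{(j)})\big)\big\|_s\le C^{m+1}r_j^2\,\Lambda_{j,m}^m\,e^{-s\nu_j}.\tag{21}$$
By (15), the terms of $N$ obey the same bound.

For fixed $m$, the right side of (21) is $O(r_j^2)$ by (9). Hence $g$ and $N$ are smooth. Each $\phi_j$ equals $1$ near $0$, so their Taylor series are the limits found in Proposition 3. In particular $g=O(|I|^3)$, and $\chi_g$ is a symplectic diffeomorphism near the torus.

Put $\chi=\Phi\circ\chi_g$ and $R=H\circ\chi-N$. Then
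$$R(\theta+\partial_Ig,I)=(h+F)(\theta,I+\partial_\theta g)-N(I),$$
which is flat at $I=0$.

### 4.2 The remainder

Suppose $r_{j+3}\le|I|\le r_{j+2}$. Then $\phi_i(I)=1$ for $i<j$ and $\phi_i(I)=0$ for $i>j$. By (14) with $s=0$ and by (15),
$$|\partial_\theta g-u^{(j)}|+|N-N^{(j)}|\le Ce^{-\sigma_1\nu_j}.$$
Since $F\in G^\rho$, Taylor's formula and (12) give, for small $r$ and real $|y|\le2r$,
$$|F(\theta,y)-F^r(\theta,y)|\le\big(C(p(r)+1)^{\rho-1}r\big)^{p(r)+1}\le e^{-2\sigma_1\nu(r)}.$$
Combine these estimates with (13) and with (19) for $s=0$. Since $r_j\le b^3|I|$, we get
$$|R(\varphi,I)|\le Ce^{-\sigma_1\nu_j}\le Ce^{-\sigma_1\nu(b^3|I|)}.\tag{22}$$

For derivatives we use the standard interpolation inequality on a ball of radius $t$:
$$|\partial^\gamma R(x)|\le C_l\Big(t^{-|\gamma|}\sup_{B(x,t)}|R|+t^{l-|\gamma|}\|R\|_{C^l}\Big),\qquad l>|\gamma|\ge1.$$
At $x=(\varphi,I)$ take $\nu_*=\nu(b^4|I|)$, $\delta=\varepsilon/|\gamma|$, $t=e^{-\delta\nu_*}$ and $l\ge\sigma_1/\delta$.

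By (9), $t=O(|I|^2)$, so $t\le(b-1)|I|$ for small $I$. Then (22) bounds $|R|$ by $Ce^{-\sigma_1\nu_*}$ on $B(x,t)$. It follows that
$$|\partial^\gamma R(x)|\le C_\gamma e^{-(\sigma-2\varepsilon)\nu_*}.$$
For $|I|$ bounded below this estimate is trivial. By the choice of $b$, $\nu_*\ge K_{2\varepsilon}(|I|)^{1/\rho}$. This proves part 1.

### 4.3 Gevrey regularity

Let $\omega\in DC(\tau)$. Then $\lambda_\varepsilon(k)\le Cw(k)^a$, so $r_j^{-1}\le C\nu_j^a$. As $a\ge1$, we get $\Lambda_{j,m}\le C\max(\nu_j,m)^\mu$. Therefore
$$\Lambda_{j,m}^me^{-s\nu_j}\le C^mm!^\mu$$
uniformly in $j$. Summing (21) and using (7) gives $g\in G^{\rho,\mu}$ and $N\in G^\mu$.

We conclude as in [MP], by the anisotropic implicit function and composition theorems [P, Propositions A.2 and A.4]. They state that the solution $\theta(\varphi,I)$ of $\varphi=\theta+\partial_Ig(\theta,I)$ is $G^{\rho,\mu}$ near $I=0$, and that substituting $G^{\rho,\mu}$ maps for Gevrey-$\rho$ variables preserves $G^{\rho,\mu}$ when $\mu\ge\rho$. Hence $\chi_g$, $\chi$ and $R$ are $G^{\rho,\mu}$. This proves part 3.

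### 4.4 Necessity of (R)

If (R) fails, there are $\delta>0$ and vectors $k_j$ of strictly increasing length with $|k_j\cdot\omega|\le e^{-\delta w(k_j)}$. Take
$$H=\omega\cdot I+f(\theta)I_1^2,\qquad f=\sum_je^{-\delta w(k_j)}\cos(k_j\cdot\theta)\in W_{\delta/2}.$$
Suppose $\chi$ exists with $R=O(|I|^3)$. The new actions are $J=I+P(\theta,I)+O(|I|^3)$, with $P$ quadratic in $I$, and they satisfy $\dot J=O(|I|^3)$. Thus
$$\omega\cdot\partial_\theta P=I_1^2\,\partial_\theta f.$$
The coefficient of $I_1^2$ in $P$ then has Fourier coefficients $k\hat f(k)/(k\cdot\omega)$. These are unbounded along $k_j$, a contradiction. ∎

### 4.5 Proof of the Corollary

Apply Theorem A with $\varepsilon/2$, and choose $b'>1$ with $b'\lambda_{\varepsilon/2}\le\lambda_\varepsilon$. The new action is $J=I+O(|I|^2)$. As long as $|J|\le b'r$,
$$|\dot J|\le C\exp\big(-(\sigma-\varepsilon/2)K_\varepsilon(r)^{1/\rho}\big).$$
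Over the stated time, $J$ therefore moves by at most $Ce^{-\varepsilon\nu(r)/2}$, which is $O(r^2)$ by (9). So $|J|$ does not reach $b'r$, and the claim follows. ∎

## 5. Proof of Theorem B

Write $N_m[f]$ for the degree $m$ part of the BNF of $h+f$. By induction in (8), using (X1) and (R), this is a continuous polynomial of degree at most $m-1$ on the complexification of $X$. Put
$$S_m=\sup\{|N_m[f]|:\ f\in X,\ \|f\|_X\le1\}.$$

**Lemma 4.** *There is $c>0$ such that, for all $m\ge3$ and $k\ne0$,*
$$S_m\ge c\,m^{-8}\lambda_0(k)^{m-2}e^{-2\sigma w(k)}.$$

*Proof.* We may assume $Ak\ne0$. Put
$$\zeta=k/|k|,\qquad P=(\zeta\cdot I)^2,\qquad f=P\cos(k\cdot\theta),\qquad\Omega=\omega+AI.$$
Expand (2) for $h+tf$ in powers of $t$, treating $1/(k\cdot\Omega)$ as a formal series in $I$. The coefficient of $t$ in $\partial_\theta g$ is
$$u=-\frac{kP\cos(k\cdot\theta)}{k\cdot\Omega}.$$
Averaging the equation of order $t^2$, we find that the coefficient of $t^2$ in $N$ is
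$$\Big\langle\tfrac12Au\cdot u+\partial_If\cdot u\Big\rangle=\frac{P^2\,Ak\cdot k}{4(k\cdot\Omega)^2}-\frac{P\,k\cdot\partial_IP}{2\,k\cdot\Omega}=-\frac14\,k\cdot\partial_I\Big(\frac{P^2}{k\cdot\Omega}\Big).$$
Its degree $m$ part is
$$Y=\pm\frac{|k|}{4(k\cdot\omega)^{m-2}}\,\zeta\cdot\partial_IG,\qquad G=(\zeta\cdot I)^4(Ak\cdot I)^{m-3}.$$

The polynomial $G$ vanishes on $\zeta^\perp$. Integrating along $\zeta$ shows that $\sup|\zeta\cdot\partial_IG|\ge\sup|G|$ on the real unit ball.

Let $\zeta'=Ak/|Ak|$ and $\xi=(1-\frac1m)\zeta'\pm\frac1m\zeta$, with the sign chosen so that $\pm\zeta\cdot\zeta'\ge0$. Then
$$|\xi|\le1,\qquad|\zeta\cdot\xi|\ge\tfrac1m,\qquad\zeta'\cdot\xi\ge1-\tfrac1m.$$
So $|G(\xi)|\ge e^{-1}m^{-4}|Ak|^{m-3}$. Since $|k|\ge|Ak|/\|A\|$, there is a real $\xi_0$ in the unit ball with
$$|Y(\xi_0)|\ge cm^{-4}\lambda_0(k)^{m-2}.$$

The polynomial $t\mapsto N_m[tf](\xi_0)$ has degree less than $m$ and is bounded by $S_m$ for real $|t|\le1/\|f\|_X$. Markov's inequality, applied twice, gives $|Y(\xi_0)|\le m^4\|f\|_X^2S_m$. Now use (X2). ∎

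**The Baire argument.** Let $b_m>0$, and suppose that $|N_m[f]|=O(b_m)$ for a non-meagre set of $f$. One of the closed sets
$$\{f:\ |N_m[f]|\le jb_m\text{ for all }m\},\qquad j\in\mathbb N,$$
then contains a ball. Call its centre $f^*$. For $\|f\|_X\le1$ and $|\xi|\le1$ consider the polynomial
$$\psi(z)=N_m[f^*+z(f-f^*)](\xi),$$
of degree less than $m$. There are $C$ and $\eta\in(0,1)$, independent of $f,\xi,m$, such that
$$|\psi|\le Cb_m\quad\text{on }[-\eta,\eta].\tag{23}$$

**Part 2.** The hypothesis implies that the Baire argument applies with $b_m=j^mB_m$ for some integer $j$. Bernstein's inequality for the growth of a polynomial outside an interval gives $|\psi(1)|\le(2/\eta)^mCb_m$. Hence $S_m\le C^mB_m$, and Lemma 4 proves part 2.

**Part 1, upper bound.** Let $\mathfrak t=(a/2\sigma)^a\ell$. For all but finitely many $k$,
$$\lambda_\varepsilon(k)\le(\ell+C\varepsilon)w(k)^a,$$
with $C$ independent of $\varepsilon$. The exceptional $k$ contribute only geometric growth to the supremum in Proposition 3. Also,
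$$\sup_{x>0}x^{am}e^{-sx}=\Big(\frac{am}{es}\Big)^{am}\le\Big(\frac as\Big)^{am}m!^a.$$
Apply Proposition 3 with $\varepsilon$ small and with a width close to $\sigma$, as (X1) allows. For each $t'>\mathfrak t$ we obtain
$$|N_m[f]|\le C\,t'^{\,m}m!^a,\tag{24}$$
uniformly on bounded subsets of the complexification of $X$. This proves (5). Note that the rate $t'$ does not depend on the bounded subset.

**Part 1, generic equality.** We may assume $\ell>0$. Choose $k_j$ with $|k_j|\to\infty$ and $\lambda_0(k_j)/w(k_j)^a\to\ell$, and let $m_j=\lceil2\sigma w(k_j)/a\rceil$. Lemma 4 and Stirling's formula give
$$\limsup_m\Big(\frac{S_m}{m!^a}\Big)^{1/m}\ge\lim_j\ \ell\,w(k_j)^a\,e^{-a}\Big(\frac e{m_j}\Big)^a=\mathfrak t.\tag{25}$$

Let $0<t<\mathfrak t$, and suppose that $|N_m[f]|=O(t^mm!^a)$ on a non-meagre set. Then (23) holds with $b_m=t^mm!^a$, while (24) bounds $\psi$ on the disc $|z|\le2$.

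Let $\vartheta\in(0,1)$ be the harmonic measure at $z=1$ of the slit in $\{|z|<2\}\setminus[-\eta,\eta]$. It depends only on $\eta$. The two-constants theorem, applied to $\psi$, gives
$$S_m\le C\big(t^\vartheta\,t'^{\,1-\vartheta}\big)^mm!^a.$$
For $t'$ close to $\mathfrak t$ this contradicts (25). So the set in question is meagre. Taking the union over rational $t<\mathfrak t$ proves generic equality.

**Part 3.** The first assertion follows from part 1. For the second, suppose that the BNF is Gevrey of order $a+1$ on a non-meagre set. Apply part 2 with $B_m=m!^a$ and $m=\lceil w(k)\rceil+2$. Taking $(m-2)$-th roots gives
$$\lambda_0(k)\le Cm^a\le C'|k|^{\tau+1}.$$
Since $|Ak|\ge c|k|$, this says that $\omega\in DC(\tau)$. ∎

## 6. Proof of Theorem C

**Regularity and normal form.** The function $V$ is real, has mean zero, and lies in the Banach algebra $W_\sigma$. Hence $I\mapsto H_v(\cdot,I)$ is holomorphic near $0$ with values in $W_\sigma$. So $H=H_v$ is $G^\rho$ and has width $\sigma$. It is the small root of
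$$H(1+v\cdot I)=\omega\cdot I+H^2V(\theta).\tag{26}$$
Expanding gives $H_2=-(v\cdot I)(\omega\cdot I)+V(\theta)(\omega\cdot I)^2$. Thus $A=-(v\omega^T+\omega v^T)$, and $\|A\|=|v||\omega|$ because $v\perp\omega$.

Let $N=\omega\cdot I/(1+v\cdot I)$. By (R), the equation
$$(\omega-Nv)\cdot\partial_\theta g=-N^2V$$
has a formal solution $g=O(|I|^2)$. Substitution in (26) shows that $H(\theta,I+\partial_\theta g)=N$. So $N$ is the BNF.

The lower bound on $T(r)$ follows from the Corollary and (4).

**The flow.** Choose $r_*$ so that $D=1+v\cdot I-2HV$ lies in $[\frac12,2]$ for $|I|\le r_*$. Differentiating (26) gives
$$D\,dH=(\omega-Hv)\cdot dI+H^2\,dV.$$
On the energy level $H=E$, in the time $t'$ defined by $dt=D\,dt'$, Hamilton's equations become
$$\frac{d\theta}{dt'}=\omega-Ev,\qquad\frac{dI}{dt'}=-E^2\,\partial_\theta V(\theta).\tag{27}$$

**A resonant energy.** Let $k=k(s)$ attain $\mathcal K(s)$. As $s\to0$ we have $|k|\to\infty$, and every limit point of $k/|k|$ is orthogonal to $\omega$. If $n=2$, it follows that
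$$|k\cdot v|=(1+o(1))|k||v|.$$
For general $n$ the same holds along a subsequence of $s_j$, once $v$ is chosen parallel to a limit point.

Put $E=(k\cdot\omega)/(k\cdot v)$. Then $k\cdot(\omega-Ev)=0$. By (R) and the definition of $\mathcal K$,
$$e^{-o(w(k))}\le|E|\le(1+o(1))\,s/|v|.\tag{28}$$

**An escaping orbit.** Let $t_*=2r_*/(E^2|k|\hat V(k))$. The $k$-th Fourier coefficient of the function
$$\theta\mapsto E^2\int_0^{t_*}\partial_\theta V\big(\theta+t'(\omega-Ev)\big)\,dt'$$
is $iE^2t_*\hat V(k)\,k$, which has norm $2r_*$. So this function has norm at least $2r_*$ at some point $\theta_0$. Take
$$I_0=\big(E-E^2V(\theta_0)\big)\,\omega/|\omega|^2.$$
Then $H(\theta_0,I_0)=E$ by (26), and $|I_0|\le(1+o(1))s/\|A\|$ by (28).

If the orbit of $(\theta_0,I_0)$ stayed in $|I|<r_*$ until $t'=t_*$, then (27) would give $|I-I_0|\ge2r_*$ at that time, which is impossible. So it reaches $|I|=r_*$ at a time $t\le2t_*$. By (28) and the definition of $V$,
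$$\log(2t_*)\le(\sigma+o(1))\,w(k)=(\sigma+o(1))\,\mathcal K(s)^{1/\rho}.$$
This proves part 2. For part 1 take $s=(\|A\|-\varepsilon)r$, so that $|I_0|\le r$ for all small $r$. ∎
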